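# Exact quasi-resonances of a massive scalar field around the Reissner–Nordström-like brane-world black hole: an oscillation theorem and bounds on the critical mass

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that quasinormal modes of a massive scalar field on the brane-world black hole with tidal charge $\gamma$ become exactly undamped at finite field masses. These quasi-resonances are labeled by the number $n$ of zeros of the radial function in the upper half of the complex $r$ plane. For every non-extremal black hole and every multipole $\ell$, each value $n=0,1,2,\dots$ occurs and is reached by a branch of damped modes. For $n=0$, a positivity property of the logarithmic derivative bounds the critical mass, in units of the black-hole mass:

$$\mu_c(\mu_c-1)<\frac{\ell(\ell+1)}{(\sqrt2+\sqrt{2+\gamma})^2}.$$

This bound also leads to quasi-resonances of the extremal black hole in every multipole. None of these statements requires a large multipole, overtone number or mass.

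## I. Introduction

A perturbed black hole rings at complex quasinormal frequencies, whose imaginary parts measure the loss of energy through the horizon and to infinity. For a massive field this damping can become very small. Ohashi and Sakagami [1] and Konoplya and Zhidenko [2] found numerically that it tends to zero at critical values of the field mass. The limiting modes are called quasi-resonances. The effect depends on the geometry, and some brane-world spectra behave differently [3].

The tidal-charge solution of Dadhich, Maartens, Papadopoulos and Rezania [4] is a convenient setting for this question, since it contains the Schwarzschild and Reissner–Nordström metrics. Malik [5] computed its massive scalar spectrum by the WKB method and estimated six dipole critical masses from quadratic fits. The potential barrier on which that method relies disappears before the damping does, so the quasi-resonances themselves were inferred by extrapolation.

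More accurate numerical results exist for the Schwarzschild, extremal Reissner–Nordström and Einstein–Skyrme black holes [6–8]. The closest analytic work is that of Hod [9], who derived an eikonal formula for the Reissner–Nordström critical mass. It assumes $\ell\gg1$, and its validity condition, Eq. (51) of [9], excludes the critical mass itself.

Here we work with the exact equation at arbitrary $\ell$. We prove an oscillation theorem for quasi-resonances and bound the critical mass of the nodeless one explicitly.

Several ideas come from elsewhere. Control of eigenvalues through complex zeros of eigenfunctions was developed for anharmonic oscillators [10,11]. Spectral bounds from moment positivity go back to Handy and Bessis [12]. Complex angular momenta were applied to massive fields on black holes in [13].

Section II sets up the boundary-value problem. Section III defines the label $n$ and derives a sum rule. Sections IV and V treat the limiting regimes. Section VI states and proves the main theorem, and Sec. VII discusses its scope.

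## II. Background geometry and radial equation

We set $M=1$ and consider

$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad \Delta\equiv r^2f=r^2-2r-\gamma .$$

The roots of $\Delta$ are $r_\pm=1\pm\sqrt{1+\gamma}$, and $d=r_+-r_-$. Except where the extremal case is named, $\gamma>-1$.

For $\Phi=e^{-i\omega t}Y_{\ell m}R(r)$ the Klein–Gordon equation becomes

$$R_{xx}+PR=0,\qquad P=\omega^2r^4-\Delta(\mu^2r^2+\lambda),\qquad x=\frac1d\ln\frac{r-r_+}{r-r_-},\tag{1}$$

where $\lambda=\ell(\ell+1)$ and $dx=dr/\Delta$. The only finite singular points are $r_\pm$. We continue solutions from $r>r_+$ to the upper half-plane $\mathbb C_+$, and through it to the rest of the real axis.

Define

$$\kappa=\sqrt{\mu^2-\omega^2},\qquad \eta=\frac{\mu^2}{\kappa},\qquad k=\eta-2\kappa=\frac{\omega^2-\kappa^2}{\kappa},\qquad a=\omega r_+^2 .$$

The ingoing solution is the Frobenius solution $H=e^{-iax}[1+O(r-r_+)]$.

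The outgoing solution is defined, as usual, by analytic continuation from real $\omega>\mu$, where $\kappa=i\sqrt{\omega^2-\mu^2}$. For damped modes with $\operatorname{Re}\omega>0$ one has $0<\arg\kappa<\pi/2$. This solution is characterized by

$$G\sim e^{\kappa r}(-r)^{-1-k}\left[1+O(1/r)\right],\qquad r\to\infty\text{ in }\overline{\mathbb C}_+ .\tag{2}$$

It has a full, differentiable asymptotic series that is locally uniform in the parameters, and it depends analytically on them [14, Ch. 7]. Quasinormal frequencies are the zeros of

$$F=GH_x-HG_x .$$

A **quasi-resonance** is a zero of $F$ with real $0<\omega<\mu$ and $\kappa>0$. In this range

$$\kappa<\mu<\eta,\qquad |k|<\eta .$$

Like a damped quasinormal mode, it grows as $r\to+\infty$, so it is not a bound state. By (2), however, it decays as $r\to-\infty$. Our analysis starts from this observation.

We also allow complex $\lambda$. By a **pole** we mean a zero of $F$ with $0<\omega<\mu$, $\kappa>0$ and $\operatorname{Im}\lambda\le0$. At a pole we take $R=H$. Constants $c,C>0$ are locally uniform in $\gamma>-1$.

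## III. Complex zeros and a sum rule

Put $W=R_x/R$. On the real axis define the flux $J=\operatorname{Im}(\bar RR_x)=|R|^2\operatorname{Im}W$. With a prime denoting $d/dr$,

$$\Delta W'+W^2+P=0,\qquad J'=\operatorname{Im}\lambda\,|R|^2 .\tag{3}$$

At a pole, (2) and (3) give

$$W\sim\kappa r^2-(\eta+1)r+c_0+\frac{m_0}{r}+\frac{m_1}{r^2}+\frac{m_2}{r^3}+\dots,$$

where

$$\begin{aligned}
2\kappa c_0&=\lambda-\gamma\mu^2-\eta(\eta+1)+4\kappa,\\
2\kappa^2m_0&=(k+1)\lambda-(\eta+1+\gamma\kappa)(\eta^2+k),\\
2\kappa m_1&=(2\eta+3)m_0-c_0^2-\gamma(\lambda+\eta+1),\\
\kappa m_2&=(\eta+2)m_1-(c_0+1)m_0 .
\end{aligned}\tag{4}$$

**Lemma 1.** *At a pole, $J\le0$ on $\mathbb R\setminus\{r_\pm\}$, and $J\le-a$ for $r>r_+$. The function $R$ has finitely many zeros $z_1,\dots,z_n$ in $\mathbb C_+$. Their number, which we call the **index**, is locally constant on the set of poles. The function*

$$K=W-\Delta\sum_{j=1}^n\left(\frac1{r-z_j}+\frac1{r-\bar z_j}\right)-\kappa r^2+(\eta+1+2n)r$$

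*is holomorphic in $\mathbb C_+$ and has $\operatorname{Im}K\le0$ there.*

*Proof.* Since $J(-\infty)=0$, Eq. (3) gives $J\le0$ for $r<r_-$.

The coordinate $x$ maps $\mathbb C_+$ onto the strip $0<\operatorname{Im}x<\pi/d$. The half-line $r<r_-$ becomes $x>0$, the interval $(r_-,r_+)$ becomes the upper edge, and $r_-$ corresponds to $\operatorname{Re}x=+\infty$.

For $X>0$ let $\varphi(y)=|R|$ at $x=X+iy$. Wherever $\varphi\ne0$,

$$\varphi_y/\varphi=-\operatorname{Im}W,\qquad \varphi_{yy}\ge(\operatorname{Re}P)\varphi .$$

Also $\varphi_y(0^+)\ge0$, either because $J\le0$ or because $\varphi(0)=0$.

Suppose that $\operatorname{Re}P\ge-\epsilon^2$ for $0\le y\le y_0$, with $\epsilon y_0<\pi/2$. Then $\varphi_y\cos\epsilon y+\epsilon\varphi\sin\epsilon y$ is nondecreasing and nonnegative. Hence $\varphi/\cos\epsilon y$ is nondecreasing, and

$$R\ne0,\qquad \operatorname{Im}W\le\epsilon\tan\epsilon y\qquad(0<y\le y_0).\tag{5}$$

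This applies with a small $y_0$ near each real point $r<r_-$.

Near $r_-$ we have $P=\omega^2r_-^4+O(r-r_-)$. We may therefore take $y_0=\pi/d$ and $\epsilon^2=O(|r-r_-|)$, which gives $\operatorname{Im}W\le C|r-r_-|$ across the whole strip. The Frobenius solutions at $r_-$ grow at most logarithmically, so $\limsup J\le0$ as $r\downarrow r_-$.

It follows that $J<0$ on $(r_-,r_+)$. If $\operatorname{Im}\lambda<0$, this is because $J$ strictly decreases. If $\lambda$ is real, $J$ is constant there, and it is negative because $W(r_+)=-ia$. For $r>r_+$, the flux starts at $-a$ and does not increase. Thus $R$ has no real zeros to the right of $r_-$.

These facts, together with (2), (5) and the Frobenius form of $H$, confine the zeros in $\mathbb C_+$ to a compact subset of $\mathbb C_+$. The same subset works for all nearby poles. Hurwitz's theorem then makes $n$ finite and locally constant.

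Finally, the singularities of $K$ at the $z_j$ cancel. We have shown that $\limsup\operatorname{Im}K\le0$ at every real point. At infinity, $\operatorname{Im}K\to\operatorname{Im}\lambda/(2\kappa)\le0$. The maximum principle completes the proof. ∎

**Lemma 2.** *A pole with real $\lambda$ and index $0$ has $m_0>0$ and $m_0m_2>m_1^2$. A pole with real $\lambda$ and index $n$ satisfies*

$$k\lambda\ge c\eta^3-C(n+1)(1+\eta^2+|\lambda|).\tag{6}$$

*Proof.* We use the Hamburger–Nevanlinna theorem [15]. A holomorphic function on $\mathbb C_+$ with nonpositive imaginary part and a real asymptotic series $\sum_{j\ge0}s_jr^{-j-1}$ equals $\int d\sigma(t)/(r-t)$, where $\sigma$ is a positive measure with moments $s_j$.

Apply this to $K-K(\infty)$. The measure has positive density $-J/(\pi|R|^2)$ on $r>r_+$. Its total mass gives the sum rule

$$m_0-2\operatorname{Re}\sum_{j=1}^n\Delta(z_j)=\int d\sigma>0 .\tag{7}$$

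For $n=0$ the $m_j$ are the moments of $\sigma$, which proves the first statement.

To estimate the sum in (7), write $\psi=\Delta^{1/2}R$. Then $\psi''=U\psi$ with $U=-(P+d^2/4)/\Delta^2$. On a line $\operatorname{Im}r=y\ge1$ one has $r^2/\Delta=1+O(1/y)$, so

$$|U-\kappa^2|\le C\left[\frac{\eta\kappa}{y}+\frac{1+|\lambda|}{y^2}\right].$$

Integrating horizontally from $-\infty$ to $z_j$ gives $\int(|\psi'|^2+U|\psi|^2)\,dr=0$. So $\operatorname{Re}U$ cannot be positive on that whole line, and

$$\operatorname{Im}z_j\le C(1+\eta+|\lambda|^{1/2})/\kappa .$$

Since $\operatorname{Re}\Delta(z)\ge-(\operatorname{Im}z)^2-d^2/4$, Eq. (7) yields

$$2\kappa^2m_0\ge-Cn(1+\eta^2+|\lambda|).$$

Now use (4), $|k|<\eta$, and $\eta+1+\gamma\kappa\ge\min(1,1+\gamma)\,\eta$. ∎

## IV. Large angular momentum and low frequency

The next two lemmas restrict how poles can leave every compact set of parameters.

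**Lemma 3.** *Take a sequence of poles of fixed index, with $\gamma$ converging in $(-1,\infty)$, $h=|\lambda|^{1/2}\to\infty$ and $\eta=O(h)$. Along a subsequence, $P/h^2\to P_0$, $\kappa/h\to\kappa_0$, and there is a function $w$ holomorphic in $\mathbb C_+$ such that*

$$w^2=-P_0,\qquad \operatorname{Im}w\le0\ \text{ on }\mathbb R,\qquad w(iy)=-\kappa_0y^2+O(y)\ \text{ as }y\to\infty,$$

$$\limsup\frac1h\ln\left(|R|+\frac{|R_x|}{h}\right)\le\int_{r_+}^r\operatorname{Re}w\,\frac{dr}{\Delta}\qquad(r>r_+).\tag{8}$$

*Moreover, $\liminf\mu/h>0$. Consequently, all poles of index $n$ obey*

$$|\lambda|\le C_n(1+\eta)^2 .\tag{9}$$

*Proof.* The functions $K/h$ omit a half-plane, so they form a normal family. Pass to a subsequence along which they converge, together with $\eta/h$, $\kappa/h$ and $P/h^2$, and along which the $z_j$ converge on the Riemann sphere.

The limit of $K/h$ is not identically infinite. Otherwise $h/W\to0$ on some disc, which contradicts $\Delta(1/W)'=1+P/W^2$.

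Hence $W/h\to w$ away from the limits of the $z_j$, where $w=\lim[K+\kappa r^2-\eta r]/h$. Equation (3) gives $w^2=-P_0$. The boundary sign and the growth of $w$ follow from $\operatorname{Im}K\le0$.

To prove (8), set $z=e^{dx}$ and $N=|R|^2+|R_x|^2/(a^2+h^2z)$ on $r>r_+$. For $z\le1/2$ we have $|P-a^2|\le Ch^2z$, and therefore

$$N_x\le\frac{|a^2+h^2z-P|}{\sqrt{a^2+h^2z}}\,N\le Ch\sqrt z\,N .$$

Since $N\to2$ at the horizon, $N\le2e^{Ch\sqrt z}$.

Now go from $r_++\delta$ up to height $\epsilon$, horizontally to $r+i\epsilon$, and down to $r$. Choose $\epsilon$ so that the horizontal segment avoids the limits of the $z_j$. On that segment $W/h\to w$. By Gronwall's inequality, the vertical segments cost at most a factor $e^{C_\delta h\epsilon}$. Letting $\epsilon\to0$ and then $\delta\to0$ proves (8).

Suppose next that $\mu/h\to0$ along a subsequence. Then $w=\beta\sqrt\Delta$, where $\sqrt\Delta\sim r$ and $\beta^2=\lim\lambda/h^2$. The sign of $\operatorname{Im}w$ on the three real intervals forces $\beta=-1$. Thus $\lambda/h^2\to1$, and (8) makes $R$ and $R_x$ exponentially small at $r_++1$. Since $|RR_x|\ge|J|\ge a$, it follows that $\omega\to0$.

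In the variable $\zeta=h^2z$, the Frobenius series for $e^{iax}H$ then converges to the Bessel function $I_0(2\sqrt\zeta)$. So at $\zeta=1$, $|R|$ eventually exceeds $1$ and is increasing. From there to $r_++1$,

$$\operatorname{Re}P=a^2-h^2\Delta\,[1+o(1)]<0,$$

which makes $|R|^2$ convex in $x$. Hence $|R(r_++1)|>1$, a contradiction.

If (9) failed, there would be a sequence with $h\to\infty$ and $\mu<\eta=o(h)$. We have just excluded this. ∎

**Lemma 4.** *Suppose a sequence of poles has $\omega\to0$, while $\gamma$ converges in $(-1,\infty)$ and $\mu,\lambda$ have finite limits $\mu_0,\lambda_0$. Then $\lambda_0$ is real and negative, and $\mu_0>0$.*

*Proof.* The solution $H$ tends to the solution $H_0$ of

$$(\Delta H_0')'=(\mu_0^2r^2+\lambda_0)H_0$$

that is regular at $r_+$. Its flux is still nonpositive.

On $(r_-,r_+)$ that flux equals $-\operatorname{Im}\lambda_0\int_r^{r_+}|H_0|^2dr$. So $\lambda_0$ is real, and $H_0$ is real on this interval.

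Near $r_-$ write $H_0=\alpha(r)\ln(r-r_-)+\beta(r)$, with $\alpha,\beta$ real and analytic. To the left of $r_-$ the logarithm acquires $i\pi$, and the flux is $\pi d\,\alpha(r_-)^2$. Hence $\alpha(r_-)=0$, and $H_0$ is regular at $r_-$ too.

Suppose $\lambda_0\ge0$. Multiplying the equation by $H_0$ and integrating gives $\Delta H_0H_0'\le0$ for $r<r_-$. So $H_0$ does not vanish there, and $\lim W\le0$.

On the other hand, fix $r_1<\min(0,r_-)$ such that $\Delta\ge r^2$ for $r\le r_1$. On this half-line $\operatorname{Re}(-P/\Delta)\ge\operatorname{Re}\lambda$. The decaying solution obeys the Hardy and Cauchy–Schwarz inequalities

$$\int|R|^2dr\le4\int r^2|R'|^2dr,\qquad |r_1|\,|R(r_1)|^2\le\int r^2|R'|^2dr .$$

Integration by parts gives $\operatorname{Re}(\bar RR_x)(r_1)\ge\int(r^2|R'|^2+\operatorname{Re}\lambda\,|R|^2)\,dr$. Therefore

$$\operatorname{Re}W(r_1)\ge|r_1|/2\qquad\text{if }\operatorname{Re}\lambda\ge-1/8 .\tag{10}$$

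This contradicts $\lim W\le0$, so $\lambda_0<0$.

If $\mu_0=0$, integration over $(r_-,r_+)$ would give $\lambda_0\int H_0^2\,dr=\int|\Delta|H_0'^2\,dr\ge0$. Hence $\mu_0>0$. ∎

## V. Semiclassical construction of poles

To start a continuation argument we need poles of each index for one value of $\gamma$. They will have non-real $\lambda$.

We use the WKB error bound of [14, Ch. 6, Theorem 11.1]. Let $w^2=-P$, and let $\operatorname{Re}\int w\,dx$ be nondecreasing along a path on which $w\neq0$. Such a path is called *progressive*. Then (1) has a solution

$$w^{-1/2}e^{\int w\,dx}(1+\varepsilon),\qquad |\varepsilon|,\ |\varepsilon_x/w|\le e^{\mathcal V}-1,\qquad \mathcal V=\int\left|w^{-1/2}(w^{-1/2})_{xx}\,dx\right|,\tag{11}$$

where $\mathcal V$ is measured from the start of the path. In our problem $\mathcal V$ converges at $r_\pm$ and at infinity. A path starting at $-\infty$ gives a multiple of $G$. A path leaving $r_+$ to the right, with $w(r_+)=-ia$, gives a multiple of $H$.

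**Lemma 5.** *There is a $\gamma_*>-1$ such that, for each $n$ and all sufficiently large $\mu$, there is a pole of index $n$ with $\gamma=\gamma_*$, $k=0$ and $\operatorname{Im}\lambda<0$.*

*Proof.* **The turning point.** The condition $k=0$ means $\omega=\kappa=\mu/\sqrt2$. Write

$$P=\mu^2P_0-(\lambda-\mu^2\Lambda)\Delta,\qquad P_0=\tfrac12r^4-\Delta(r^2+\Lambda).$$

For $\gamma=0$ and $\Lambda=(13-7i\sqrt7)/4$,

$$P_0=-\tfrac12\,r\,(r-\rho)^2(r+1+i\sqrt7),\qquad \rho=\tfrac12(5+i\sqrt7).$$

The point $\rho$ is a nondegenerate critical point of $r^4/(2\Delta)-r^2$, with critical value $\Lambda$. So the double root persists for a small $\gamma_*\ne0$, with $\operatorname{Im}\rho>0$ and $\operatorname{Im}\Lambda<0$.

For this $\gamma_*$ we have $P_0(r_\pm)>0$, and $\operatorname{Im}P_0=-\Delta\operatorname{Im}\Lambda$ on the real axis. Thus $P_0$ avoids $(-\infty,0]$ there, and its argument tends to $\pi$ at both ends. By the argument principle it has exactly two roots in $\mathbb C_+$, both at $\rho$.

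Hence $w_0=\sqrt{-P_0}\sim r^2/\sqrt2$ is holomorphic on $\overline{\mathbb C}_+$. On the real axis $\operatorname{Im}w_0$ never vanishes, and $2\operatorname{Re}w_0\operatorname{Im}w_0=\Delta\operatorname{Im}\Lambda$. It follows that

$$\operatorname{Im}w_0<0,\qquad \operatorname{Re}w_0/\Delta>0 .\tag{12}$$

**Progressive paths.** Let $\mathcal D$ be $\mathbb C_+$ with half-discs of small radius $\delta$ about $r_\pm$ removed. Put $u=\operatorname{Re}\int w_0\,dx$. By (12), $u$ increases to the right on the real axis, clockwise on small arcs about $r_-$, and anticlockwise on small arcs about $r_+$.

The boundary of $\mathcal D$ therefore has two parts. The part from $-\infty$ to $r_+-\delta$ is reached from $-\infty$ with $u$ increasing. The rest is reached from $r_+$ with $u$ increasing.

Two steepest-descent curves leave $\rho$, the only critical point of $u$. Each either meets $\partial\mathcal D$ or escapes in the negative real direction, because $w_0/\Delta\to1/\sqrt2$. Each can thus be continued downhill to $-\infty$ or to $r_+$.

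They cannot lead to the same end. If they did, we could join them by a boundary arc or a distant vertical segment on which $u<u(\rho)$. The resulting closed curve would enclose an ascent direction at $\rho$, contradicting the maximum principle.

Now set

$$\lambda=\mu^2\Lambda+(2\nu+1)\mu\,w_0'(\rho),\qquad |\nu-n|\le\tfrac12,\qquad y^2=-\frac{2\mu\,w_0'(\rho)}{\Delta(\rho)}(r-\rho)^2 .$$

Outside a disc $|y|<Y$, with $Y$ large and fixed,

$$w=\sqrt{-P}=\mu w_0\left[1+O(\mu^{-1})+O(|y|^{-2})\right].$$

The arcs and descent curves, traversed uphill, are therefore progressive for $w$. So are the real segments, since $\operatorname{Im}\lambda<0$ makes (12) hold for $w$ itself. On these paths $\mathcal V=O(\mu^{-1})+O(|y|^{-2})$.

**Quantization.** As $\mu\to\infty$, Eq. (1) converges for bounded $y$ to Weber's equation

$$R_{yy}=\left(\tfrac14y^2-\nu-\tfrac12\right)R .$$

The paths for $G$ and $H$ arrive from opposite real directions of $y$. Along them, (11) gives

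$$R_y/R=-\tfrac12y\left[1+O(|y|^{-2})+o(1)\right].$$

Normalize each solution to $1$ where its path meets $|y|=Y$. Every limit is then recessive in the corresponding direction. So the two solutions converge, uniformly in $\nu$, to the parabolic cylinder functions $D_\nu(\pm y)/D_\nu(Y)$.

The Wronskian of $D_\nu(y)$ and $D_\nu(-y)$ is $\sqrt{2\pi}/\Gamma(-\nu)$. By Hurwitz's theorem there is a pole with $\nu=n+o(1)$.

**The index.** At this pole $G$ and $H$ are proportional. So $R$ has the form (11), with $\varepsilon=O(\mu^{-1})$, on each part of $\partial\mathcal D$. The same holds inside the two half-discs, whose points are reached along smaller arcs. In particular, they contain no zeros. On a distant semicircle the WKB form follows from (2).

The index is therefore

$$\operatorname{Re}\frac1{2\pi i}\oint\left(w\,dx-\frac{dw}{2w}\right)+o(1).$$

Shrink the contour to $|y|=Y$. There

$$w\,dx\to\left[-\frac y2+\frac{\nu+1/2}{y}+O(y^{-3})\right]dy,$$

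and $w$ winds once around zero. The index is thus $(\nu+\tfrac12)-\tfrac12+o(1)$. Being an integer, it equals $n$ for large $\mu$. ∎

## VI. Quasi-resonant modes

**Theorem.** *Let $\ell\ge0$ be an integer and $\lambda_\ell=\ell(\ell+1)$.*

**(a)** *For every $\gamma>-1$ and every $n\ge0$ there is a quasi-resonance $(\omega_c,\mu_c)$ of index $n$. It can be chosen as the endpoint of a continuous branch of quasinormal frequencies $\omega(\mu)$ with $\operatorname{Im}\omega<0$, defined on one side of $\mu_c$.*

**(b)** *Every quasi-resonance of index $0$ satisfies*

$$(k+1)\lambda_\ell>(\eta+1+\gamma\kappa)(\eta^2+k),\tag{13}$$

*and consequently*

$$\mu_c(\mu_c-1)<\frac{\ell(\ell+1)}{(\sqrt2+\sqrt{2+\gamma})^2}.\tag{14}$$

*For $\ell=0$ one has $\mu_c<1$ and $\omega_c<1/4$, whatever the tidal charge. For $\gamma=0$ and $\ell=1$ one has $\mu_c<2/3$.*

**(c)** *The extremal black hole, $\gamma=-1$, has a quasi-resonance for every $\ell$. It satisfies (14) with $\le$ in place of $<$.*

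**(d)** *For $\gamma>-1$, every quasi-resonance of index $n$ has $\mu_c\le C(\ell+n+1)$. At fixed $n$, as $\ell\to\infty$, all of them satisfy*

$$\frac{\mu_c^2}{\ell(\ell+1)}\to\frac1{L_\gamma^2},\qquad L_\gamma^2=\min_{r>r_{\rm ph}}\frac{r^2(r+\gamma)}{r^2-3r-2\gamma},\tag{15}$$

*where $r_{\rm ph}$ is the larger root of the denominator. This limit strictly decreases with $\gamma$.*

For $-1<\gamma\le0$ the value in (15) is Hod's [9]. Part (d) shows that the exactly undamped modes obey it.

### A. Existence

We use the Brouwer degree and its homotopy invariance [16]. The idea is to deform the physical condition $\lambda=\lambda_\ell$ into the condition $k=0$ of Lemma 5.

For $0\le s\le1$ put $\gamma_s=(1-s)\gamma+s\gamma_*$. On $(\omega,\kappa,\lambda)\in(0,\infty)^2\times\mathbb R$ define

$$T_s=(\operatorname{Re}F,\ \operatorname{Im}F,\ g_s),\qquad g_s=(1-s)(\lambda-\lambda_\ell)+sk,$$

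with $F$ evaluated at $\gamma_s$. Let $Z$ be the set of points $(s,\omega,\kappa,\lambda)$ at which $T_s=0$ and the index is $n$.

*Step 1: $Z$ is compact.* Suppose $\eta\to\infty$ along a sequence in $Z$. By (6) and (9), eventually $k\lambda\ge c\eta^3/2$. Since $|k|<\eta$, we get $|\lambda|\to\infty$. Then $k$ and $\lambda-\lambda_\ell$ are nonzero and have the same sign, so $g_s\ne0$. Hence $\eta$ is bounded, and so are $\mu$ and $\lambda$.

Suppose next that $\omega\to0$. By Lemma 4, along a subsequence $\lambda\to\lambda_0<0$ and $k\to-\mu_0<0$. This gives $g_s<0$, again a contradiction. So $\omega$ is bounded away from zero, and so is $\kappa=\mu^2/\eta$.

By Lemma 1, $Z$ is both open and closed in the zero set of $T$. It is therefore compact, and it has a neighborhood $O$ whose compact closure contains no other zeros. Writing $O_s$ for the slice at $s$, the degree $\deg(T_s,O_s,0)$ is independent of $s$.

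*Step 2: the degree is nonzero.* At $s=1$ the third equation is $k=0$. Up to sign, the degree is that of the planar map $(\kappa,\lambda)\mapsto F$ with $\omega=\kappa$.

Choose an interval $[\kappa_1,\kappa_2]$ containing all values of $\kappa$ in $O_1$. For small $\kappa_1$ there is no pole of index $n$ at $\kappa_1$, by (9) and Lemma 4. For large $\kappa_2$ there is at least one at $\kappa_2$ with $\operatorname{Im}\lambda<0$, by Lemma 5. The poles of index $n$ over the whole interval form a compact set, again by (9).

For small $\epsilon>0$, replacing $\lambda$ by $\lambda-i\epsilon$ does not change the degree. By compactness and Lemma 1, the zeros now being counted are exactly the poles of index $n$ on the line $\operatorname{Im}\lambda=-\epsilon$.

Away from finitely many values of $\kappa$, these poles lie on analytic curves $\lambda_j(\kappa)$ of constant multiplicity. For generic $\epsilon$, the curves cross the line transversally and avoid the exceptional values at the crossings.

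At a crossing of multiplicity $m$, $F$ is a nonvanishing factor times $(\lambda-\lambda_j(\kappa))^m$. The local degree is thus $m\operatorname{sgn}\operatorname{Im}(d\lambda_j/d\kappa)$. The sum of these terms is the number of poles of index $n$ below the line at $\kappa_1$, minus the number at $\kappa_2$. It is negative.

*Step 3: damped modes approach a real frequency.* At $s=0$ we conclude that $(\omega,\mu)\mapsto F$, with $\lambda=\lambda_\ell$, has nonzero degree around the quasi-resonances of index $n$. In particular, they exist.

The map $(\omega,\mu)\mapsto F(\omega-i\epsilon,\mu)$ has the same degree for every small $\epsilon>0$. So every sufficiently small damping rate $\epsilon$ is attained by a quasinormal mode at a real mass. As $\epsilon\to0$, these modes accumulate at a quasi-resonance $(\omega_c,\mu_c)$ of index $n$.

The analytic function $F(\cdot,\mu_c)$ does not vanish identically, by Lemma 4. By the Weierstrass preparation and Puiseux theorems, the nearby zeros lie on finitely many branches. On either side of $\mu_c$, each branch is a convergent series in a fractional power of $|\mu-\mu_c|$. Its imaginary part therefore vanishes identically or has a fixed sign near $\mu_c$. Since damped modes accumulate at this point, at least one branch has negative imaginary part. This proves (a).

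### B. Bounds on the critical mass

Inequality (13) is the condition $m_0>0$ of Lemma 2. Note that $\eta+1+\gamma\kappa>1$.

For $\ell=0$, (13) says that $\eta(\eta+1)<2\kappa$. Since $\kappa<\eta$, this gives $\mu<\eta<1$. It also gives

$$\omega^2=\kappa(\eta-\kappa)<\tfrac14\eta^2(1-\eta^2)\le\tfrac1{16}.$$

To prove (14) we may assume $\mu\ge1$. Then $\eta^2+k>0$, so (13) forces $k+1>0$. Hence $t=\kappa/(\eta+1)$ lies in $(0,\tfrac12)$, and (13) becomes

$$\lambda_\ell>\left(\frac1t+\frac{2+\gamma}{1-2t}\right)(\mu^2-2t\kappa).$$

By the Cauchy–Schwarz inequality, the first factor is at least $(\sqrt2+\sqrt{2+\gamma})^2$. The second exceeds $\mu^2-\mu$. This proves (14).

Higher moments sharpen the bound. For $\gamma=0$ and $\ell=1$, put $q=1-\eta$. Then (4) gives

$$2\kappa c_0=q(\eta+2)+4\kappa,\qquad 2\kappa^2m_0=q\left[(\eta+1)(\eta+2)-2\kappa\right],$$

so $\eta<1$. The condition $m_0m_2>m_1^2$ reads

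$$\left(\frac{c_0^2}{m_0}-\eta-1\right)^2<3\eta(\eta+2)-12\kappa,$$

and therefore

$$\frac{[q(\eta+2)+4\kappa]^2}{2q[(\eta+1)(\eta+2)-2\kappa]}<\eta+1+\sqrt{3\eta(\eta+2)-12\kappa}.\tag{16}$$

Suppose $\mu\ge2/3$, so that $\kappa\ge4/(9\eta)$. Positivity of the radicand requires $\eta>0.79$. In this range $[q(\eta+2)+4\kappa]^2/q$ decreases with $q$ when the other symbols are held fixed. There are two cases.

- If $0.79<\eta\le0.9$, then $\kappa>0.49$. The left side of (16) exceeds $2.545^2/(0.42\times4.53)>3.4$, while the right side is below $3.3$.
- If $0.9<\eta<1$, then $\kappa>0.44$. The left side exceeds $2.05^2/(0.2\times5.12)>4.1$, while the right side is below $4$.

Both are impossible, which completes the proof of (b).

### C. The extremal black hole

Let $\gamma\downarrow-1$ along a sequence of quasi-resonances of index $0$.

If $\eta\ge1$, then $k+1>0$ by (13), and $\eta^2+k\ge\eta(k+1)$. So (13) gives $\eta<\lambda_\ell$. Thus $\eta$ is bounded, and we may assume $\omega\to\omega_0$ and $\mu\to\mu_0$.

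With $dr_*=dr/f$, the function $\Psi=rH/r_+$ obeys

$$\frac{d^2\Psi}{dr_*^2}+(\omega^2-V)\Psi=0,\qquad V=f\left(\mu^2+\frac{\lambda_\ell}{r^2}+\frac{f'}r\right).$$

Here $|V|\,dr_*\le C\,dr$, uniformly up to extremality. With a suitable origin for $r_*$, the Volterra equation for $\Psi$ gives

$$|\Psi-e^{-i\omega r_*}|\le e^{C(r-r_+)/\omega}-1 .\tag{17}$$

If $\omega_0>0$, then $\kappa=\mu^2/\eta$ stays away from zero, and $G$ converges to the extremal outgoing solution. By (17) the limit is also ingoing, which is the assertion of (c). It remains to exclude $\omega_0=0$.

*Case 1: $\lambda_\ell=\mu_0=0$.* Put $Q=W+i\omega r^2$, so that $Q(r_+)=0$. Equation (3) gives

$$|Q|'\le2\omega r+\mu^2r^2+|Q|^2/\Delta .$$

Once $2\omega r+\mu^2r^2\le\epsilon<1/4$ on $[r_+,2]$, the bound $\Delta\ge(r-r_+)^2$ and a comparison argument give $|Q|\le2\epsilon(r-r_+)$. So $R/R(2)$ tends to the constant solution. This contradicts (10), which is uniform up to extremality.

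*Case 2: $\lambda_\ell+\mu_0^2=p(p+1)$ with $p>0$.* Rescale $r=1+\epsilon\xi$, where $\epsilon=\max(\omega,d)$. Along a subsequence, (1) converges to an equation with real coefficients and exponents $p$ and $-1-p$ at $\xi=\infty$.

If $\omega/\epsilon\to0$, then $H$ tends to the Legendre function of degree $p$ and argument $2\xi$. Otherwise, (17) provides a limit with nonzero flux, which cannot be a multiple of the real decaying solution. In either situation the limit grows like $\xi^p$.

So $|H|$ is increasing at some large fixed $\xi$. Beyond that point $P<0$ up to $r=2$, and $|H|$ continues to increase.

Normalizing the Cauchy data at $r=2$, we obtain a nonzero limit $R_0$ that solves

$$\left((r-1)^2R_0'\right)'=(\mu_0^2r^2+\lambda_\ell)R_0$$

and is bounded as $r\downarrow1$. It must behave as $(r-1)^p$, so it also vanishes as $r\uparrow1$.

But for each $\delta>0$ we eventually have $P\le0$ on $r<1-\delta$. This makes $|G|$ nondecreasing there. So $|R_0|$ is nondecreasing on $r<1$, which forces $R_0=0$. This contradiction proves (c).

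### D. Dependence on the multipole number and tidal charge

Inequality (6) and $|k|<\eta$ give

$$c\eta^3\le\eta\lambda_\ell+C(n+1)(1+\eta^2+\lambda_\ell).$$

Hence $\mu<\eta\le C(\ell+n+1)$.

Now fix $n$ and let $h=\sqrt{\lambda_\ell}\to\infty$. By this bound and Lemma 3, the quantities $\eta$, $\mu$ and $\kappa=\mu^2/\eta$ are all comparable to $h$. Then (6) gives $k>0$, that is, $\omega>\kappa$. Any limit $P_0$ in Lemma 3 is therefore a real quartic with negative leading coefficient and $P_0(r_+)>0$.

A root in $\mathbb C_+$ would be double, because $w$ is holomorphic. Together with its conjugate, it would make $P_0\le0$ on $\mathbb R$. So the roots $\rho_1\le\dots\le\rho_4$ are real, and

$$w=\kappa_0\prod_{j=1}^4(r-\rho_j)^{1/2}.$$

On $(\rho_3,\rho_4)$ this has positive imaginary part, so $\rho_3=\rho_4$. Then $r_+$ lies in $(\rho_1,\rho_2)$, where $w$ is purely imaginary, and $w<0$ on $(\rho_2,\rho_3)$. If $\rho_2<\rho_3$, Eq. (8) would contradict $|RR_x|\ge a$.

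Thus $P_0$ has a triple root outside the horizon. Such a root is a critical point, in $r>r_{\rm ph}$, of the function minimized in (15). Its critical value is $\lim\lambda_\ell/\mu^2$.

The derivative of that function has the sign of $r^3-6r^2-9\gamma r-4\gamma^2$. This cubic is negative at $r_{\rm ph}>2$ and convex beyond it. The critical point is therefore unique, and it is the minimum. Physically, it is the innermost stable circular orbit.

Finally, raising $\gamma$ increases the function at each $r$ and shrinks its domain, so $L_\gamma$ strictly increases. This proves (d). ∎

## VII. Conclusions

The long-lived regime indicated by extrapolation in [5] exists for every multipole of every non-extremal tidal-charge black hole. The damping reaches exactly zero at a finite field mass, and it does so with any prescribed number of zeros of the radial function in the upper half-plane. Exactly undamped modes also exist at extremality.

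For the nodeless mode, the critical mass and frequency obey explicit algebraic inequalities. Published Schwarzschild data are consistent with them. Table III of [8] lists the almost undamped modes $\omega\approx0.131-0.004i$ at $\mu=0.40$ for $\ell=0$, and $\omega\approx0.417-0.002i$ at $\mu=0.53$ for $\ell=1$. Our corresponding bounds are $\mu_c<1$ and $\mu_c<2/3$.

Some questions remain open. We have not shown that the quasi-resonance with given $(\ell,n)$ is unique, or that its branch connects to the $n$th massless overtone. The decrease of the critical mass with tidal charge is proved only for large $\ell$. At extremality we obtained the undamped mode, but not the damped branch leading to it.
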